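\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Paths}{\mathcal{C}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\Lin}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Expect}{\mathsf{E}}
\newcommand{\XXe}{\mathscr{X}^\epsilon}
\newcommand{\Xe}{X^\epsilon}
\newcommand{\We}{W^\epsilon}
\newcommand{\Me}{M^\epsilon}
\newcommand{\tauR}{\tau^\epsilon_R}

\begin{document}

\title{A short proof of the limit theorem for critical fluctuations at a Hopf bifurcation}
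\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-dimensional system at a supercritical Hopf bifurcation point is driven by a small multiplicative noise. Aleandri and Dai Pra showed that the rescaled radius of its oscillations converges to a one-dimensional diffusion. A short proof of their theorem is given here. It\^o's formula is applied to one cubic polynomial in a rotating frame, one Lyapunov function confines all the variables, and the limit follows from the continuous mapping theorem. No centre manifold, martingale problem or averaging theorem is used. The argument also gives the limit of the complex amplitude and allows the initial radius to vanish.
\end{abstract}

\noindent{\bf Keywords} Hopf bifurcation, critical fluctuations, small noise, normal form.\\
{\bf Subjclass [2010]} 60H10, 60F17, 34F05, 37G05.

\section{Introduction}

Many systems begin to oscillate when two conjugate eigenvalues of an equilibrium cross the imaginary axis. At the crossing, the {\em Hopf bifurcation} point, the oscillating mode has no linear damping. A weak noise therefore accumulates until the nonlinear terms hold it back. For a noise of size $\sqrt\epsilon$ this takes a time of order $\epsilon^{-1/2}$ and produces an amplitude of order $\epsilon^{1/4}$.

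Dai Pra and Tovazzi \cite{DT} described fluctuations of this kind for two mean-field spin systems, and Aleandri and Dai Pra \cite[Theorem~2.1]{AD} obtained the limit of the rescaled radius for a general diffusion in $\R^n$. A perturbative derivation of the noisy normal form can be found in \cite{MS}. The only proof of the general theorem known to us is the one in \cite{AD}. It makes two nonlinear changes of variables and compares the process with a diffusion on the centre manifold, by means of high moment estimates and the Garsia--Rodemich--Rumsey lemma. It then passes to polar coordinates on an annulus, proves tightness, identifies the limit through a stopped martingale problem and an averaging result from \cite{DT}, and removes the stopping.

In this paper these steps are replaced by two observations. First, it is enough to put a single scalar observable in normal form. There is a cubic polynomial $\phi:\R^n\to\CC$ that obeys a closed equation up to fourth order in a {\em whole neighbourhood} of the equilibrium. The stable variables then need only be bounded, so their distance from a centre manifold never has to be estimated. Second, in a frame that rotates at the linear frequency, the noise acting on $\phi$ is asymptotically additive and Gaussian. Averaging reduces to integrating an exponential, and the amplitude is a continuous function of its input.

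The tools are classical. The polynomial comes from Poincar\'e's homological equation, see \cite{Kuz}. Correcting an observable to cancel singular terms is the idea of the perturbed test function method \cite{Kurtz,PSV}. It is used with It\^o's formula to derive amplitude equations at a zero eigenvalue in \cite{BHP,BM}. The rotating frame goes back to Krylov and Bogolyubov. Baxendale and Greenwood \cite{BG} use it for weakly damped noisy oscillations, and Huang and Kuksin \cite{HK} use it to avoid the singularity of polar coordinates. The theorem of \cite{HK} does not apply here, since it assumes a purely imaginary spectrum, a priori moment bounds and a nonlinearity of order one on the slow time scale. Our contribution is the combination of these tools with the Lyapunov function of Proposition~\ref{prop:exit}. No result of these papers or of \cite{AD,DT} is used.

Section~\ref{sec:model} states the theorem. Section~\ref{sec:normal} introduces $\phi$, and Section~\ref{sec:reduction} reduces the dynamics to a planar equation, which is examined in Section~\ref{sec:planar}. The proof is completed in Section~\ref{sec:proof}. The Appendix contains the linear algebra that produces $\phi$.

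\subsection{Notation}
Points of $\R^n$ are written $x=(z,y)\in\R^2\times\R^{n-2}$, and $w=w(x)=z_1+iz_2$. If $n=2$, all terms containing $y$ are absent. The Euclidean norm of a real or complex vector is $\|\cdot\|$, and $Df$ is the row gradient of a scalar function $f$. A time $T>0$ is fixed, $\Paths=C([0,T],\CC)$ carries the uniform norm $\|\cdot\|_\infty$, and $\Rightarrow$ denotes weak convergence for this norm as $\epsilon\downarrow0$. Throughout,
\[
\delta=\epsilon^{1/4}.
\]
We write $O_R(\delta^j)$ for a quantity bounded by $K_R\delta^j$ when $\|x\|\le R$ and $\delta$ is small, with $K_R$ independent of $x$ and $\delta$.

\section{The model and main result}\label{sec:model}

Let $b:\R^n\to\R^n$ be the vector field at the critical value of the parameter, and let $B$ be an $m$-dimensional Brownian motion. Consider
\begin{equation}\label{eq:SDE}
\de\XXe=b(\XXe)\,\de t+\sqrt\epsilon\,\sigma(\XXe)\,\de B,\qquad \XXe(0)=x^\epsilon(0),
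\end{equation}
under the following assumptions.
\begin{itemize}
\item[(\textbf{H1})] The field $b$ is $C^4$ and $b(0)=0$. The matrix $A=Db(0)$ has two simple eigenvalues $\pm i\lambda_0$, with $\lambda_0>0$, and its other eigenvalues have negative real part. The origin is a stable equilibrium of $\dot x=b(x)$.
\item[(\textbf{H2})] The function $\sigma:\R^n\to\R^{n\times m}$ is locally Lipschitz.
\end{itemize}
Both follow from the assumptions of \cite{AD}, where stability at the critical parameter is part of the definition of a supercritical bifurcation.

Fix a real invertible matrix $C$ such that
\[
C^{-1}AC=\begin{pmatrix}Q&0\\0&P\end{pmatrix},\qquad Q=\begin{pmatrix}0&-\lambda_0\\ \lambda_0&0\end{pmatrix}.
\]
From now on we work in the coordinates $C^{-1}x$, keeping the names $x=(z,y)$, $b$, $A$, $\sigma$ and $\XXe$. Put $\Sigma_k^2=\sum_j\sigma_{kj}(0)^2$ for $k=1,2$. Define the row vector $\gamma$ and the number $\kappa\ge0$ by
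\[
\gamma=\big(\sigma_{1j}(0)+i\sigma_{2j}(0)\big)_{j=1}^m,\qquad
\kappa^2=\tfrac12\|\gamma\|^2=\tfrac12(\Sigma_1^2+\Sigma_2^2).
\]
Finally, let $c\in\CC$ be the cubic coefficient of the Hopf normal form, defined in Lemma~\ref{lem:phi} below, and let $a=\Re c$.

\subsection{Heuristic in dimension two}

As motivation, take the planar equation
\[
\de w=(i\lambda_0w+c|w|^2w)\,\de t+\sqrt\epsilon\,\gamma\,\de B.
\]
Divide $w$ by $\delta$, speed up time by $\delta^{-2}$, and multiply by $e^{-i\omega t}$, where
\[
\omega=\lambda_0\delta^{-2}.
\]
The result solves $\de W=c|W|^2W\de t+e^{-i\omega t}\gamma\,\de B$. The small parameter survives only in the noise, whose variance is spread evenly over all directions by the fast rotation. We shall show that the general system satisfies the same equation up to a vanishing error.

\subsection{Main result}

Define
\begin{gather*}
\Xe(t)=\big(Z^\epsilon(t),Y^\epsilon(t)\big)=\epsilon^{-1/4}\XXe(\epsilon^{-1/2}t),\\
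\We(t)=e^{-i\omega t}w(\Xe(t)),\qquad \rho^\epsilon(t)=|\We(t)|=\|Z^\epsilon(t)\|.
\end{gather*}
The assumptions do not exclude explosion. If $\Xe$ explodes in $[0,T]$ we set $\We\equiv0$ and $\rho^\epsilon\equiv0$. By Proposition~\ref{prop:exit} the probability of this event tends to zero.

\begin{theorem}\label{thm:main}
Assume (\textbf{H1}) and (\textbf{H2}), and let $\epsilon^{-1/4}x^\epsilon(0)\to x_0=(z_0,y_0)\in\R^n$. Then $a\le0$, and $\rho^\epsilon\Rightarrow\bar\rho$ on $[0,T]$, where $\bar\rho$ is the solution, unique in law, of
\begin{equation}\label{eq:radial}
\de\bar\rho=\frac1{\bar\rho}\Big[a\bar\rho^{\,4}+\frac14(\Sigma_1^2+\Sigma_2^2)\Big]\de t+\sqrt{\frac12(\Sigma_1^2+\Sigma_2^2)}\;\de\widetilde B,\qquad\bar\rho(0)=\|z_0\|.
\end{equation}
Moreover $\We\Rightarrow W$, where $W$ is the unique solution of
\begin{equation}\label{eq:amplitude}
\de W=c|W|^2W\,\de t+\kappa\,\de\beta,\qquad W(0)=w_0:=w(x_0).
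\end{equation}
Here $\widetilde B$ is a standard Brownian motion, and $\beta=\beta_1+i\beta_2$ with $\beta_1,\beta_2$ independent standard Brownian motions.
\end{theorem}

If $\kappa>0$, solutions of \eqref{eq:radial} are understood to be continuous, and positive for $t>0$. If $\kappa=0$, the equation is read as $\de\bar\rho=a\bar\rho^{\,3}\de t$.

\begin{remark}[Normalization]
Theorem~2.1 of \cite{AD} is the convergence to \eqref{eq:radial} with $a=-1$, because the normal form is written there with cubic coefficient $-1$, see \cite[Section~3]{AD}. This presupposes a choice of scale. Replacing $C$ by $C/s$, with $s>0$, replaces the polynomial $\phi$ of Lemma~\ref{lem:phi} by $s\phi(\cdot/s)$ and $c$ by $c/s^2$. Whenever $a<0$, the choice $s=|a|^{1/2}$ thus gives exactly the statement of \cite{AD}. No such choice exists for a degenerate bifurcation such as $\dot w=(\mu+i)w-|w|^4w$ at $\mu=0$, where $a=0$. Theorem~\ref{thm:main} covers this case too, and the cubic drift is then absent.
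\end{remark}

\section{Normal form of the rescaled process}\label{sec:normal}

The proof uses two polynomials. The first is constructed in the Appendix.

\begin{lemma}\label{lem:phi}
There is a unique $c\in\CC$ for which some polynomial $\phi=w+\phi_2+\phi_3$, with $\phi_d:\R^n\to\CC$ homogeneous of degree $d$, satisfies
\begin{equation}\label{eq:phi}
D\phi\,b=i\lambda_0\phi+c|w|^2w+O(\|x\|^4)\qquad\text{as }x\to0.
\end{equation}
\end{lemma}

Restricted to a centre manifold, \eqref{eq:phi} is the usual normal form in the coordinate $\phi$. This explains the name of $c$ and is not needed below.

The second polynomial is
\[
v(x)=(y^{\mathsf T}Sy)^2,\qquad S=\int_0^\infty e^{tP^{\mathsf T}}e^{tP}\de t.
\]
The matrix $S$ is positive definite and $P^{\mathsf T}S+SP=-\mathrm{Id}$. The $y$-component of $b$ is $Py+O(\|x\|^2)$. Hence there are $k,K>0$ such that
\begin{equation}\label{eq:v}
Dv\,b\le-k\|y\|^4+K\|y\|^3\|x\|^2\qquad\text{for }\|x\|\le1.
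\end{equation}

\begin{lemma}\label{lem:sign}
Under (\textbf{H1}), $a\le0$.
\end{lemma}
\begin{proof}
Let $V=|\phi|^2-v$. By \eqref{eq:phi} and \eqref{eq:v},
\[
DV\,b\ge2a\|z\|^4+k\|y\|^4+O(\|x\|^5).
\]
If $a>0$, then $DV\,b>0$ in a punctured neighbourhood of $0$. Also $V(0)=0$, and $V$ is positive at points $(z,0)$ arbitrarily close to $0$. By Lyapunov's instability theorem \cite[Theorem~4.3]{Khalil}, these three properties make the origin unstable, contrary to (\textbf{H1}).
\end{proof}

By Brownian scaling, $\Xe$ solves
\[
\de\Xe=\delta^{-3}b(\delta\Xe)\,\de t+\sigma(\delta\Xe)\,\de B
\]
with a new Brownian motion, again called $B$. Its generator is
\[
\Gen f(x)=\delta^{-3}Df(x)\,b(\delta x)+\tfrac12\operatorname{Tr}\big[\sigma\sigma^{\mathsf T}(\delta x)D^2f(x)\big].
\]
Set $\Phi(x)=\delta^{-1}\phi(\delta x)=w+\delta\phi_2+\delta^2\phi_3$. Then
\begin{equation}\label{eq:key}
\begin{gathered}
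\Phi=w+O_R(\delta),\qquad D\Phi(x)\,\sigma(\delta x)=\gamma+O_R(\delta),\\
\Gen\Phi=i\omega\Phi+c|w|^2w+O_R(\delta).
\end{gathered}
\end{equation}
The first line follows from the definitions and (\textbf{H2}). For the second, the first order part of $\Gen\Phi$ is $\delta^{-3}(D\phi\,b)(\delta x)$, to which \eqref{eq:phi} applies, while $D^2\Phi=O_R(\delta)$.

\section{Reduction principle}\label{sec:reduction}

Introduce the exit time and the rotated noise
\[
\tauR=\inf\{t\ge0:\|\Xe(t)\|\ge R\},\qquad \Me(t)=\int_0^te^{-i\omega r}\gamma\,\de B(r),
\]
and the map $\Psi:\Paths\to\Paths$ given by
\[
\Psi(u)(t)=u(t)-\int_0^tc|u(r)|^2u(r)\,\de r.
\]
The next two propositions say that $\Xe$ stays bounded and that $\We$ nearly solves a closed equation.

\begin{proposition}\label{prop:exit}
$\displaystyle\lim_{R\to\infty}\limsup_{\epsilon\to0}\Prob(\tauR\le T)=0$.
\end{proposition}

\begin{proposition}\label{prop:reduction}
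$\|\Psi(\We)-w_0-\Me\|_\infty\to0$ in probability as $\epsilon\to0$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:exit}}

Fix $R>\|x_0\|$ and consider the Lyapunov function $H=|\Phi|^2+v\ge0$. The rotation does not affect $|\Phi|^2$, because $\Re(\bar\Phi\,i\omega\Phi)=0$. So \eqref{eq:key} gives
\[
\Gen|\Phi|^2=2\Re(\bar\Phi\,\Gen\Phi)+\|D\Phi\,\sigma(\delta x)\|^2=2a|w|^4+2\kappa^2+O_R(\delta).
\]
Since $v$ is homogeneous of degree four in $y$, its Hessian is $O(\|y\|^2)$ and the first order part of $\Gen v$ is $\delta^{-6}(Dv\,b)(\delta x)$. Put $s=\|y\|/\delta$. For $\|x\|\le R$ and $\delta\le1/R$, \eqref{eq:v} gives
\begin{align*}
\Gen v&\le-k\delta^{-2}\|y\|^4+K_R\big(\delta^{-1}\|y\|^3+\|y\|^2\big)\\
&=\delta^2\big(-ks^4+K_Rs^3+K_Rs^2\big).
\end{align*}
The last polynomial in $s$ is bounded above. As $a\le0$, we conclude that
\[
\Gen H\le2\kappa^2+O_R(\delta).
\]
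Now $H=H_0+O_R(\delta)$, where $H_0=\|z\|^2+v$. Let $h_R=\min_{\|x\|=R}H_0(x)$. For small $\epsilon$ we have $\|\Xe(0)\|<R$, and Dynkin's formula yields
\[
h_R\,\Prob(\tauR\le T)\le\Expect\big[H_0(\Xe(T\wedge\tauR))\big]\le H_0(\Xe(0))+2\kappa^2T+O_R(\delta).
\]
Thus $\limsup_{\epsilon\to0}\Prob(\tauR\le T)\le(H_0(x_0)+2\kappa^2T)/h_R$, and $h_R\to\infty$ as $R\to\infty$. \qed

\subsection{Proof of Proposition \ref{prop:reduction}}

Fix $R>\|x_0\|$. For $t\le T\wedge\tauR$, It\^o's formula gives
\begin{align*}
e^{-i\omega t}\Phi(\Xe(t))={}&\Phi(\Xe(0))+\int_0^te^{-i\omega r}(\Gen\Phi-i\omega\Phi)(\Xe(r))\,\de r\\
&+\Me(t)+N(t),
\end{align*}
where
\[
N(t)=\int_0^{t\wedge\tauR}e^{-i\omega r}\big[D\Phi(\Xe(r))\,\sigma(\delta\Xe(r))-\gamma\big]\de B(r).
\]
Work on the event $\{\tauR>T\}$. By \eqref{eq:key}, the left side is $\We(t)+O_R(\delta)$, and the integrand of the time integral is $c|\We(r)|^2\We(r)+O_R(\delta)$. On this event, therefore,
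\[
\|\Psi(\We)-\We(0)-\Me\|_\infty\le\|N\|_\infty+O_R(\delta).
\]
Doob's inequality and \eqref{eq:key} give $\Expect\|N\|_\infty^2=O_R(\delta^2)$, and $\We(0)\to w_0$. Hence, for every $\eta>0$,
\[
\limsup_{\epsilon\to0}\Prob\big(\|\Psi(\We)-w_0-\Me\|_\infty>\eta\big)\le\limsup_{\epsilon\to0}\Prob(\tauR\le T).
\]
Let $R\to\infty$ and apply Proposition~\ref{prop:exit}. \qed

\section{The two-dimensional equation}\label{sec:planar}

We treat in turn the noise, the map $\Psi$ and the limit equations.

\begin{lemma}\label{lem:noise}
$\Me\Rightarrow\kappa\beta$.
\end{lemma}
\begin{proof}
The process $\Me$ is centred Gaussian with independent increments. For $s<t$, the increment $G=\Me(t)-\Me(s)$ satisfies
\[
\Expect|G|^2=2\kappa^2(t-s),\qquad \Expect[G^2]=\Big(\sum_j\gamma_j^2\Big)\int_s^te^{-2i\omega r}\de r\longrightarrow0.
\]
So the covariance matrix of $G$, viewed in $\R^2$, tends to $\kappa^2(t-s)\mathrm{Id}$, and the finite-dimensional distributions converge to those of $\kappa\beta$. Tightness follows from Kolmogorov's criterion and the Gaussian bound $\Expect|G|^4\le3(\Expect|G|^2)^2=12\kappa^4(t-s)^2$.
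\end{proof}

\begin{lemma}\label{lem:Psi}
The map $\Psi$ is a homeomorphism of $\Paths$ onto an open subset of $\Paths$.
\end{lemma}
\begin{proof}
Let $F_R(u)=c|u_R|^2u_R$, where $u_R$ is the point of the disc $\{|\cdot|\le R\}$ nearest to $u\in\CC$. This function is bounded and Lipschitz. The continuous map $\Psi_R(u)=u-\int_0^\cdot F_R(u(r))\,\de r$ is a bijection of $\Paths$ by Picard iteration, and its inverse is Lipschitz by Gronwall's lemma. For every $R$, the maps $\Psi$ and $\Psi_R$ agree on the open ball $\{\|u\|_\infty<R\}$. Hence $\Psi$ is injective, continuous and open.
\end{proof}

The last lemma is standard. Girsanov's theorem is used for the same purpose in \cite[Section~5]{AD}.

\begin{lemma}\label{lem:limit}
Equation \eqref{eq:amplitude}, that is $\Psi(W)=w_0+\kappa\beta$, has a unique solution on $[0,T]$. Its modulus solves \eqref{eq:radial}, and the solution of \eqref{eq:radial} is unique in law.
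\end{lemma}
\begin{proof}
The process $W_R=\Psi_R^{-1}(w_0+\kappa\beta)$ solves \eqref{eq:amplitude} with the drift replaced by $F_R$. Since $a\le0$, the drift of $|W_R|^2$ is at most $2\kappa^2$. Stopping when $|W_R|\ge R$ gives
\[
\Prob(\|W_R\|_\infty\ge R)\le(|w_0|^2+2\kappa^2T)/R^2.
\]
Outside this event $\Psi(W_R)=w_0+\kappa\beta$. So a solution $W$ exists almost surely, is unique by Lemma~\ref{lem:Psi}, and equals $W_R$ for all large $R$.

If $\kappa=0$, then $\frac{\de}{\de t}|W|^2=2a|W|^4$. Thus $|W(t)|=|w_0|(1-2a|w_0|^2t)^{-1/2}$, which is the unique solution of \eqref{eq:radial}.

Let $\kappa>0$. As $F_R$ is bounded, Girsanov's theorem shows that $W_R$ and $w_0+\kappa\beta$ have equivalent laws. Planar Brownian motion almost surely avoids a given point at all positive times. Hence each $W_R$, and so $W$, has no zero in $(0,T]$. By L\'evy's characterization, $\widetilde B=\int_0^\cdot\Re(\overline W\,\de\beta)/|W|$ is a Brownian motion. For $0<s<t$, It\^o's formula gives
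\[
|W(t)|-|W(s)|=\int_s^t\Big(a|W|^3+\frac{\kappa^2}{2|W|}\Big)\de r+\kappa\big(\widetilde B(t)-\widetilde B(s)\big).
\]
Letting $s\downarrow0$, with monotone convergence for the singular term, we obtain \eqref{eq:radial}.

Finally, the drift $a\rho^3+\kappa^2/(2\rho)$ is nonincreasing on $(0,\infty)$. The difference $\Delta$ of two solutions driven by the same $\widetilde B$ therefore satisfies $\frac{\de}{\de t}\Delta^2\le0$ on $(0,T]$. Since $\Delta(0)=0$, pathwise uniqueness holds. Uniqueness in law follows by the Yamada--Watanabe argument \cite[Section~5.3.D]{KS}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:sign} gives $a\le0$. By Proposition~\ref{prop:reduction} and Lemmas~\ref{lem:noise} and~\ref{lem:limit},
\[
\Psi(\We)\Rightarrow w_0+\kappa\beta=\Psi(W).
\]
All these random paths lie in the open set $\Psi(\Paths)$, on which $\Psi^{-1}$ is continuous by Lemma~\ref{lem:Psi}. The continuous mapping theorem gives $\We\Rightarrow W$, and then $\rho^\epsilon=|\We|\Rightarrow|W|$. By Lemma~\ref{lem:limit}, $|W|$ has the law of $\bar\rho$. \qed

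\section{Appendix}

\subsection{Proof of Lemma \ref{lem:phi}}

Let $\Pol_d$ be the space of complex homogeneous polynomials of degree $d$ on $\R^n$. The operator $\Lin p(x)=Dp(x)Ax$ preserves each $\Pol_d$, and $\Lin w=i\lambda_0w$, $\Lin\bar w=-i\lambda_0\bar w$. Write $b=Ax+b_2+b_3+O(\|x\|^4)$, with $b_d$ homogeneous of degree $d$. Comparing degrees shows that \eqref{eq:phi} is equivalent to
\begin{align}
(\Lin-i\lambda_0)\phi_2&=-Dw\,b_2,\label{eq:hom2}\\
(\Lin-i\lambda_0)\phi_3-c\,w^2\bar w&=-Dw\,b_3-D\phi_2\,b_2.\label{eq:hom3}
\end{align}

Choose a basis $\ell_1,\dots,\ell_n$ of $\Pol_1$ in which $\Lin$ is triangular. Its diagonal entries are the eigenvalues $\nu_1,\dots,\nu_n$ of $A$. Order the monomials $\ell_{j_1}\cdots\ell_{j_d}$, $j_1\le\dots\le j_d$, by the value of $j_1+\dots+j_d$. By Leibniz's rule, $\Lin$ is triangular in this basis of $\Pol_d$, with diagonal entries $\nu_{j_1}+\dots+\nu_{j_d}$.

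Such a sum can equal $i\lambda_0$ only if every term is $\pm i\lambda_0$, because the other eigenvalues have negative real part. For $d=2$ this is impossible, so \eqref{eq:hom2} has a unique solution $\phi_2$. For $d=3$ it happens exactly once, as $i\lambda_0+i\lambda_0-i\lambda_0$. Thus $i\lambda_0$ is an algebraically simple eigenvalue on $\Pol_3$, with eigenvector $w^2\bar w$, and
\[
\Pol_3=(\Lin-i\lambda_0)\Pol_3\oplus\CC\,w^2\bar w.
\]
Hence \eqref{eq:hom3} is solvable for exactly one value of $c$. \qed

\end{document}
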